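\documentclass[preprint,aps,pre,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Universality of volume fluctuations and linear response
in one-dimensional models of compaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of lattice models for a tapped granular system, all having
the same Edwards steady distribution, is considered. It contains the
model of Brey and Prados, which is exactly solvable, together with
others for which no solution is known. It is proved that, for weak
tapping and a diffusion rate that is not too large, the evolution
operator of each model approaches that of the solvable one in
operator norm. The error is uniform in the size of the system, and
its order in the density of holes $\rho$ is optimal. As a
consequence, the time dependent volume fluctuations converge to a
single Gaussian process, and the volume response function to a
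single explicit curve, which is not a stretched exponential. A
necessary and sufficient condition on the rates for this limit of
the response is given. All the long relaxation times are also
obtained. In particular, the spectral gap of the one-dimensional
Fredrickson-Andersen model, which had been bounded only up to
constant factors, is shown to be $\rho^{3}[1+O(\rho)]/4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A column of grains that is tapped many times ends up in a steady
state, in which its volume keeps changing from one tap to the next
\cite{KFLJN95,NKBJN98}. The theory of Edwards \cite{EO89} assigns a
probability to each packing in this state. It does not say how a
volume fluctuation decays, nor how the system responds to a change
of the tapping intensity, since many different dynamics have the
same steady distribution.

Brey and Prados \cite{BP07} analyzed these questions for a lattice
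model \cite{BP03} in which holes diffuse, and are created and
destroyed next to other holes. They showed that the volume at a
given time is Gaussian in a large system. They also fitted Monte
Carlo data for its response function to a Kohlrausch-Williams-Watts
(KWW) law. The fitted exponent $\beta$ approached $1/2$, and the
fitted time grew roughly as $\gamma^{2}$, where $\gamma^{-1}$
measures the tapping intensity.

In that model the rates of diffusion and annihilation are equal.
This makes it the coagulation-decoagulation process \cite{Sc77},
which has been solved by means of empty intervals \cite{BDA89} and
of free fermions \cite{KPWH95,HOS95,Cr16}, and whose equal-time
correlations are Pfaffians \cite{GTZ16}. It can also be mapped onto
the Glauber chain \cite{HOS95,JMS06}, whose linear relaxation is well
understood \cite{BP96}. The response function of that particular
model therefore follows from existing methods. These methods fail as
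soon as the two rates differ or depend on the surroundings, and
nothing in a real packing enforces their equality. Three issues then
arise:
\begin{enumerate}
\item It has to be established whether the shape of the response
depends on the microscopic rates. Renormalization group and scaling
arguments indicate that the reaction rate is irrelevant at long
times \cite{JMS06,MS07}, but they provide neither a proof nor an
error bound. The rigorous convergence to the Brownian net
\cite{SS08,SSY24} refers to walkers that coalesce as soon as they
meet, and it does not control the spectrum.

\item The same question applies to the relaxation times. The best
known example is the one-spin facilitated model of Fredrickson and
Andersen (FA) \cite{FA84,MST25}, which has no explicit diffusion.
Its spectral gap at a small density of defects $\rho$ is known to be
of order $\rho^{3}$ \cite{CMRT08}. Direct comparison of a generator
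with the solvable one \cite{HMT22,KST15} loses a factor equal to the
ratio of their rates, which is of order $1/\rho$ for the FA model.
Thus it cannot give the prefactor.

\item The Gaussian law of ref.\ \cite{BP07} concerns a single time.
A characterization of the fluctuations requires their joint
distribution at different times, when both the size of the system
and $\gamma$ are large.
\end{enumerate}

The three points are settled here for a class of one-dimensional
models. The central result is Eq.\ (\ref{main}), a bound on the
difference between the resolvent of any model in the class and that
of the solvable one. It holds in operator norm and uniformly in the
size of the system, so it applies to all observables at once. No
earlier bound of this kind, and no proof of the prefactor of the FA
gap, are known to the author.

The models are defined in Sec.\ \ref{s2}. Section \ref{s3} collects
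what is needed about the solvable one; this material is essentially
known. The comparison bound is proved in Sec.\ \ref{s4}. It is
applied to the volume fluctuations in Sec.\ \ref{s5}, and to the
response function and the relaxation times in Sec.\ \ref{s6}, where
the KWW fit is also reexamined. The scope of the results is
discussed in Sec.\ \ref{s7}.

\section{The models and the steady distribution}
\label{s2}

As in ref.\ \cite{BP07}, a packing of $N+1$ particles, $N\geq 2$, is
specified by ${\bm n}=\{n_{1},\ldots,n_{N}\}$. Here $n_{i}=1$ if
there is a hole between particles $i$ and $i+1$, and $n_{i}=0$
otherwise. The index $i$ will be called a site, and the pair of
sites $(i,i+1)$ will be called bond $i$. The volume is $L=N+N_{H}$,
with $N_{H}=\sum_{i}n_{i}$. Each bond, $1\leq i\leq N-1$, undergoes
the transitions in Table \ref{table1}, where $p,q>0$ and $D\geq 0$.

\begin{table}
\caption{\label{table1} Transitions of the pair $(n_{i},n_{i+1})$
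and their rates.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Process & Transition & Rate\\
\hline
diffusion & $10\leftrightarrow 01$ & $D\,\theta_{i}^{(1)}$\\
hole annihilation & $11\rightarrow 10$ & $(p/2)\,\theta_{i}^{(2)}$\\
hole creation & $10\rightarrow 11$ & $q\,\theta_{i}^{(2)}$\\
hole annihilation & $11\rightarrow 01$ & $(p/2)\,\theta_{i}^{(3)}$\\
hole creation & $01\rightarrow 11$ & $q\,\theta_{i}^{(3)}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The factors $\theta$ describe the influence of other nearby holes.
They are functions, the same for all the bonds, of the $R$ variables
on each side of the bond, with $n_{j}=0$ outside the lattice. They
are required to satisfy $1/M\leq\theta\leq M$, and to equal unity
when those $2R$ variables vanish. Otherwise they are arbitrary. The
numbers $M$ and $R$ are kept fixed. Unless stated otherwise, $C$
will denote constants that depend only on them and may change from
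one equation to another.

The model of ref.\ \cite{BP07} has $D=p/2$ and $\theta\equiv 1$, and
it will be called the reference model. The FA model has $D=0$ and
$q=1-p/2$. In its original version $\theta\equiv 1$. In the version
used in the mathematical literature, where two facilitating
neighbors count as one, $\theta_{i}^{(2)}=1-n_{i+2}/2$ and
$\theta_{i}^{(3)}=1-n_{i-1}/2$.

Define
\begin{equation}
\label{par}
\gamma=\frac{p}{2q},\quad \rho=\frac{1}{\gamma+1},\quad r=1-\rho,
\quad \nu=2D+q,\quad w=\frac{p+q}{2D+q}.
\end{equation}
It is assumed that $\gamma\geq 1$. Note that $w\leq 2\gamma+1<2/\rho$.
All the models satisfy detailed balance with respect to
\begin{equation}
\mu({\bm n})=\rho^{N_{H}}r^{N-N_{H}}\propto e^{-L/X},
\end{equation}
where $X=1/\ln\gamma$ is the compactivity. The configuration without
holes is isolated, while any other one is connected to $N_{H}=N$ by
hole creations. Hence the steady distribution is $\mu$ conditioned
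on $N_{H}\geq 1$, for every $D$ and $\theta$.

Functions of the configuration are given the scalar product
$\langle f,g\rangle=\sum_{\bm n}\mu fg$, with norm $\|f\|$. The
associated operator norm is denoted in the same way. The average of
$f$ at time $t$, starting from ${\bm n}$, is written as
$(e^{-\nu tH}f)({\bm n})$. The operator $H$ is self-adjoint, and
\begin{equation}
\label{dir}
\langle f,Hf\rangle=\frac{1}{2\nu}\sum_{{\bm n},{\bm n}'}
\mu({\bm n})W({\bm n}'|{\bm n})
\left[f({\bm n}')-f({\bm n})\right]^{2},
\end{equation}
$W$ being the transition rates. Its kernel is spanned by the
constant function and the indicator of $N_{H}=0$.

Consider the contribution of bond $i$ to $\nu H$ when
$\theta\equiv 1$. It acts on the four-dimensional space of functions
of $(n_{i},n_{i+1})$, and it annihilates $1$ and
$(1-n_{i})(1-n_{i+1})$. The function $n_{i}-n_{i+1}$ has eigenvalue
$2D+q$. The remaining eigenfunction describes the exchange between
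one hole and two, and has eigenvalue $p+q$. Let $A_{i}$ and $Q_{i}$
be the orthogonal projectors on these last two eigenfunctions,
acting as the identity on the other sites. Then
$H=\sum_{i}(A_{i}+wQ_{i})$ for $\theta\equiv 1$. For the reference
model $w=1$, and $H$ reduces to
\begin{equation}
K=\sum_{i}P_{i},\qquad P_{i}=A_{i}+Q_{i}.
\end{equation}
Each model will be compared with the reference model having the same
$N$, $\gamma$, and $\nu$.

For general $\theta$, let $S_{i}$ be the indicator that at least one
of the $2R$ sites surrounding bond $i$ has a hole. It commutes with
$A_{i}$ and $Q_{i}$. Introduce
\begin{equation}
T_{i}=Q_{i}+S_{i}A_{i},\qquad T=\sum_{i}T_{i},\qquad V=\sum_{i}Q_{i}.
\end{equation}
The $T_{i}$ are projectors, and $Q_{i}\leq T_{i}\leq P_{i}$. Since
Eq.\ (\ref{dir}) increases with each rate, the contribution of bond
$i$ to $H$ lies between $(1-S_{i}+S_{i}/M)(A_{i}+wQ_{i})$ and
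$(1-S_{i}+MS_{i})(A_{i}+wQ_{i})$. Therefore,
\begin{equation}
\label{sand}
K-T+mT\leq H\leq K+MT+MwV,\qquad m=\frac{\min(1,w)}{M}.
\end{equation}

\section{Properties of the reference model}
\label{s3}

At a given site, the functions $u=1$ and $v=(1-n)/\sqrt{r}$ have
unit norm and scalar product $\sqrt{r}$. An orthonormal basis
$|+\rangle$, $|-\rangle$ is defined by
\begin{equation}
u=c|+\rangle+s|-\rangle,\quad v=c|+\rangle-s|-\rangle,\quad
c^{2}=\frac{1+\sqrt{r}}{2},\quad s^{2}=\frac{1-\sqrt{r}}{2},
\end{equation}
with $c,s>0$. This is the rotation used in refs.\
\cite{HOS95,JMS06}. It is $2s^{2}\leq\rho$ and
$s^{2}/c^{2}\leq\rho$. In this basis, multiplication by $n_{j}$ is
the projector on $s|+\rangle+c|-\rangle$, $A_{i}$ projects on
$|{+-}\rangle-|{-+}\rangle$, and $Q_{i}$ projects on
\begin{equation}
\label{qvec}
c^{2}|{--}\rangle-s^{2}|{++}\rangle .
\end{equation}

Regard $|-\rangle$ as a site occupied by a fermion, and let $a_{j}$
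be the Jordan-Wigner annihilation operators. Define
\begin{equation}
\label{ddef}
d_{i}=\frac{c^{2}(a_{i}-a_{i+1})
-s^{2}(a_{i}^{\dagger}+a_{i+1}^{\dagger})}{\sqrt{1+r}} .
\end{equation}
Using $2(c^{4}+s^{4})=1+r$ and $c^{4}-s^{4}=\sqrt{r}$, it is found
that
\begin{equation}
\label{car}
\{d_{i},d_{j}\}=0,\qquad
\{d_{i},d_{j}^{\dagger}\}=\delta_{i,j}-\kappa\,\delta_{|i-j|,1},
\qquad \kappa=\frac{\sqrt{r}}{1+r}.
\end{equation}
Thus $d_{i}^{\dagger}d_{i}$ is a projector of rank two on the space
of bond $i$. Direct substitution shows that it annihilates
$u\otimes u$ and $v\otimes v$, so that $P_{i}=d_{i}^{\dagger}d_{i}$.

Let $O$ be the orthogonal matrix diagonalizing the tridiagonal matrix
in Eq.\ (\ref{car}). Then
$d_{i}=\sum_{k}O_{ik}\sqrt{\epsilon_{k}}\,\eta_{k}$, where the
$\eta_{k}$ are canonical fermion operators, and
\begin{equation}
\label{spec}
K=\sum_{k=1}^{N-1}\epsilon_{k}\eta_{k}^{\dagger}\eta_{k},\qquad
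\epsilon_{k}=1-2\kappa\cos\frac{\pi k}{N}.
\end{equation}
Each set of occupation numbers occurs twice. The lower edge of the
band is $\epsilon_{0}=(1-\sqrt{r})^{2}/(1+r)$, which lies between
$\rho^{2}/8$ and $\rho^{2}$. Consequently,
\begin{equation}
\label{z0}
\frac{z_{0}}{8}\leq\epsilon_{1}\leq 6z_{0},\qquad
z_{0}\equiv\max(\rho^{2},N^{-2})\leq\frac{1}{4}.
\end{equation}
The relevant time scale will turn out to be
\begin{equation}
\label{tau}
\tau\equiv\frac{1}{2\nu\epsilon_{0}}
=\frac{(2\gamma+1)\Lambda}{2\nu},\qquad
\Lambda=\left(\sqrt{\gamma+1}+\sqrt{\gamma}\right)^{2},
\end{equation}
so $\tau\sim 4\gamma^{2}/(2D+q)$ for large $\gamma$. Moreover, for
any nondecreasing function $\varphi$,
\begin{equation}
\label{key}
\sum_{i}d_{i}^{\dagger}\varphi(K)d_{i}
=\sum_{k}\epsilon_{k}\eta_{k}^{\dagger}\varphi(K)\eta_{k}
\leq K\varphi(K),
\end{equation}
because $\eta_{k}$ lowers the eigenvalue of $K$. In particular,
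$\sum_{i,j}\|d_{j}d_{i}f\|^{2}\leq\|Kf\|^{2}$.

The normalized response of the volume to a small change of $\gamma$
equals its normalized steady autocorrelation function $\Phi_{L}(t)$
\cite{BP07}. This only requires the Markov property and the
canonical form of the distribution, so it holds for all the models.
For the reference one, $\Phi_{L}^{(0)}$ follows from the method of
empty intervals \cite{BDA89,KPWH95}. For $0\leq i\leq j\leq N$, let
$E_{ij}=\prod_{i<l\leq j}(1-n_{l})$. Only bonds $i$ and $j$ can
modify it. Table \ref{table1} gives, for $i<j<N$,
\begin{equation}
P_{j}E_{ij}=E_{ij}-\frac{rE_{i,j-1}+E_{i,j+1}}{1+r},
\end{equation}
and similarly for the left end. Define
$\chi_{ij}=r^{-(j-i)/2}E_{ij}-r^{(j-i)/2}$ for $i\leq j$, and
$\chi_{ji}=-\chi_{ij}$. Then
\begin{equation}
K\chi_{ij}=\sum_{l}\left(G_{il}\chi_{lj}+G_{jl}\chi_{il}\right),
\end{equation}
where $G_{il}=\delta_{i,l}-\kappa\delta_{|i-l|,1}$ for $0<i<N$, and
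the rows $i=0$ and $i=N$ vanish. It is
$n_{l}-\rho=-\sqrt{r}\chi_{l-1,l}$ and
$\langle N_{H},\chi_{ij}\rangle=-\rho(j-i)r^{|j-i|/2}$. With
$U=e^{-\nu tG}$, the autocovariance of $N_{H}$ under $\mu$ is
therefore
\begin{equation}
\Gamma(t)=\rho\sqrt{r}\sum_{l=1}^{N}\sum_{i,j=0}^{N}
U_{l-1,i}U_{l,j}\,(j-i)\,r^{|j-i|/2}.
\end{equation}
Conditioning on $N_{H}\geq 1$ yields
\begin{equation}
\label{finite}
\Phi_{L}^{(0)}(t)=\frac{\Gamma(t)-b}{N\rho r-b},\qquad
b=\frac{N^{2}\rho^{2}r^{N}}{1-r^{N}}.
\end{equation}

On the infinite lattice, $U$ has the Fourier transform
$e^{-\nu t(1-2\kappa\cos k)}$. Since
\begin{equation}
\sum_{j\geq 1}j\,r^{j/2}\sin jk
=\frac{\rho\sqrt{r}\sin k}{(1+r-2\sqrt{r}\cos k)^{2}},
\end{equation}
the autocovariance per site, divided by $\rho r$, is
\begin{eqnarray}
\label{inf}
\Phi_{\infty}^{(0)}(t)&=&\frac{2\rho}{\pi}\int_{0}^{\pi}dk\,
\frac{\sin^{2}k\;e^{-2\nu t(1-2\kappa\cos k)}}
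{(1+r-2\sqrt{r}\cos k)^{2}}\nonumber\\
&=&\frac{1}{2\pi\gamma}\int_{1}^{\Lambda^{2}}dy\,
\frac{\sqrt{(y-1)(\Lambda^{2}-y)}}{y^{2}}\,e^{-yt/\tau},
\end{eqnarray}
where $y=(1-2\kappa\cos k)/\epsilon_{0}$. For
$\gamma\rightarrow\infty$ it is $\Lambda/\gamma\rightarrow 4$, and
dominated convergence gives
$\Phi_{\infty}^{(0)}(x\tau)\rightarrow F(x)$, with
\begin{equation}
\label{F}
F(x)=\frac{2}{\pi}\int_{1}^{\infty}dy\,
\frac{\sqrt{y-1}}{y^{2}}\,e^{-xy}
=(1+2x)\,\text{erfc}\sqrt{x}-2\sqrt{\frac{x}{\pi}}\,e^{-x}.
\end{equation}
The two expressions agree because both vanish at infinity and have
the second derivative $e^{-x}/\sqrt{\pi x^{3}}$. Through the mapping
of ref.\ \cite{JMS06}, Eq.\ (\ref{inf}) is also the energy
autocorrelation function of the Glauber chain, and no novelty is
claimed for it.

\section{Comparison of the general dynamics with the reference model}
\label{s4}

The purpose of this section is to prove that, for all $N\geq 2$,
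$\gamma\geq 1$, $D\geq 0$, and $z_{0}\leq z\leq 1$,
\begin{equation}
\label{main}
\left\|(H+z)^{-1}-(K+z)^{-1}\right\|\leq C\,\frac{\delta(z)}{z},
\qquad
\delta(z)\equiv\left(1+\frac{1}{w}\right)\sqrt{z}+wz .
\end{equation}
Each resolvent has norm $1/z$, so $\delta(z)$ is a relative error.
For $N\geq\gamma+1$ the value $z=\rho^{2}$ is allowed. From
$w<2/\rho$ and $1/w\leq 1+2D/p$, it follows that
\begin{equation}
\label{dsmall}
\delta(\rho^{2})\leq\frac{4+2D/p}{\gamma}.
\end{equation}

Equation (\ref{main}) does not follow from ordinary perturbation
theory, since $H-K$ is extensive and is not small as compared with
$K$. The idea is that $H$ and $K$ differ only where two holes are
close, and that this contact part is controlled by $K^{2}$. Squaring
a sum of projectors is a familiar device for bounding gaps
\cite{Kn88}. Here it is used to show that slow functions carry little
weight at the contacts. Four estimates, valid for an arbitrary $f$,
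are needed.

\begin{enumerate}
\item {\em One fermion at a given site.} Equation (\ref{ddef}) can be
rewritten as
\begin{equation}
\label{grad}
a_{l}-a_{l+1}=\frac{\sqrt{1+r}}{c^{2}}\,d_{l}
+\frac{s^{2}}{c^{2}}\,(a_{l}^{\dagger}+a_{l+1}^{\dagger}),
\end{equation}
where the two coefficients do not exceed $2$ and $\rho$,
respectively. Let $\ell$ be the integer part of $z^{-1/2}$, so that
$z^{-1/2}/2\leq\ell\leq N$, and let $I$ be an interval of $\ell$
sites containing $j$. Telescoping gives
\begin{equation}
a_{j}=\frac{1}{\ell}\sum_{l\in I}a_{l}
+\sum_{l,l+1\in I}x_{l}(a_{l}-a_{l+1}),\qquad |x_{l}|\leq 1 .
\end{equation}
For fermions, the norm of $\sum_{l}y_{l}a_{l}$, and of its adjoint,
is $(\sum_{l}y_{l}^{2})^{1/2}$. Use of Eq.\ (\ref{grad}) and of the
Schwarz inequality leads to
\begin{equation}
\|a_{j}f\|\leq\left(\ell^{-1/2}+2\rho\,\ell^{1/2}\right)\|f\|
+2\ell^{1/2}\langle f,Kf\rangle^{1/2}.
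\end{equation}
Since $\rho\leq\sqrt{z}$, this implies
\begin{equation}
\label{sob}
\|a_{j}f\|^{2}\leq 16\,z^{-1/2}\langle f,(K+z)f\rangle .
\end{equation}

\item {\em The contact term.} Let $\Pi_{i}$ be the projector on the
states with exactly one fermion on bond $i$. The operator $d_{i}$
changes the number of fermions on the bond by one. In the
decomposition $d_{i}f=d_{i}Q_{i}f+d_{i}A_{i}f$, that number is odd in
the first term and even in the second. Hence
\begin{equation}
\label{q1}
\|Q_{i}f\|^{2}=\|\Pi_{i}d_{i}f\|^{2}
\leq\|a_{i}d_{i}f\|^{2}+\|a_{i+1}d_{i}f\|^{2}.
\end{equation}
Next, the form of $n_{j}$ in the rotated basis gives
$\|n_{j}f\|\leq\|a_{j}f\|+s\|f\|$. For $j$ outside bond $i$, $a_{j}$
commutes with $P_{i}$ and anticommutes with $d_{i}$, so that
$\|a_{j}P_{i}f\|=\|a_{j}d_{i}f\|$. Summing over the sites $j$ that
enter $S_{i}$,
\begin{equation}
\|S_{i}A_{i}f\|^{2}\leq\sum_{j}\|n_{j}P_{i}f\|^{2}
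\leq\sum_{j}\left(2\|a_{j}d_{i}f\|^{2}+\rho\|d_{i}f\|^{2}\right).
\end{equation}
Now apply Eq.\ (\ref{sob}) to $d_{i}f$, sum over $i$, and use Eq.\
(\ref{key}). The result is
\begin{equation}
\label{contact}
\langle f,Vf\rangle\leq\langle f,Tf\rangle
\leq Cz^{-1/2}\sum_{i}\langle d_{i}f,(K+z)d_{i}f\rangle
\leq Cz^{-1/2}\|(K+z)f\|^{2}.
\end{equation}

\item {\em Separate contacts.} Let $V'$ be the sum of the $Q_{j}$
over any set of bonds. In the expansion
$\|V'f\|^{2}=\sum_{j,k}\langle Q_{j}f,Q_{k}f\rangle$, the terms with
$|j-k|\leq 1$ add up to at most $3\langle f,Kf\rangle$. For
$|j-k|\geq 2$ the projectors act on different sites, and
$\langle f,Q_{j}Q_{k}f\rangle\leq\langle f,P_{j}P_{k}f\rangle
=\|d_{j}d_{k}f\|^{2}$. By Eq.\ (\ref{key}),
\begin{equation}
\label{vsq}
\|V'f\|^{2}\leq\langle f,(3K+K^{2})f\rangle .
\end{equation}
Consider in particular $V_{i}'=\sum_{|j-i|\geq 2}Q_{j}$. It commutes
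with $d_{i}$, because each $Q_{j}$ conserves the fermion parity of
its bond. Applying Eq.\ (\ref{vsq}) to $d_{i}f$, and Eq.\
(\ref{key}) once more,
\begin{equation}
\label{far}
\sum_{i}\|P_{i}V_{i}'f\|^{2}=\sum_{i}\|V_{i}'d_{i}f\|^{2}
\leq\langle f,(3K^{2}+K^{3})f\rangle .
\end{equation}

\item {\em Adjacent contacts.} Equation (\ref{qvec}) shows that
$\|Q_{i+1}f\|\leq\|a_{i+2}f\|+\rho\|f\|$. Replace $f$ by $Q_{i}f$,
commute $a_{i+2}$ with $Q_{i}$, and use Eq.\ (\ref{q1}), to get
\begin{equation}
\|Q_{i+1}Q_{i}f\|\leq\sum_{l=i}^{i+1}\|a_{l}a_{i+2}d_{i}f\|
+\rho\|d_{i}f\| .
\end{equation}
It is $a_{l}a_{i+2}=a_{l}(a_{i+2}-a_{l})$ and $\|a_{l}\|=1$. Then
Eq.\ (\ref{grad}), together with $d_{i}^{2}=0$, gives
\begin{equation}
\|Q_{i+1}Q_{i}f\|\leq 4\|d_{i+1}d_{i}f\|+7\rho\|d_{i}f\| .
\end{equation}
The product $Q_{i-1}Q_{i}$ is treated in the same way, with
$a_{i-1}$ in place of $a_{i+2}$. Since $\rho^{2}\leq z$, and with the
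convention $Q_{0}=Q_{N}=0$,
\begin{equation}
\label{near}
\sum_{i}\|Q_{i\pm 1}Q_{i}f\|^{2}
\leq C\langle f,(K^{2}+\rho^{2}K)f\rangle\leq C\|(K+z)f\|^{2}.
\end{equation}
\end{enumerate}

Take now a real function $g$ with $\|g\|=1$, and put
$h_{0}=(K+z)^{-1}g$. The resolvent of $H$ will be bounded from both
sides by means of the variational formula
\begin{equation}
\label{var}
\langle g,(H+z)^{-1}g\rangle=\max_{\psi}
\left[2\langle g,\psi\rangle-\langle\psi,(H+z)\psi\rangle\right].
\end{equation}

The upper bound is a form of Thomson's principle. Write
$\langle g,\psi\rangle=\langle h_{0},(K-T+z)\psi\rangle
+\langle h_{0},T\psi\rangle$. Both operators are nonnegative, so
\begin{equation}
2\langle g,\psi\rangle\leq
\langle h_{0},(K-T+z+m^{-1}T)h_{0}\rangle
+\langle\psi,(K-T+z+mT)\psi\rangle .
\end{equation}
By Eq.\ (\ref{sand}), the last term does not exceed
$\langle\psi,(H+z)\psi\rangle$. Then Eqs.\ (\ref{var}) and
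(\ref{contact}) yield
\begin{equation}
\label{upper}
\langle g,(H+z)^{-1}g\rangle-\langle g,h_{0}\rangle
\leq\frac{\langle h_{0},Th_{0}\rangle}{m}
\leq C\left(1+\frac{1}{w}\right)z^{-1/2}.
\end{equation}

For the lower bound, the choice $\psi=h_{0}$ would give a relative
error $w\sqrt{z}$, which is not small for the FA model. The trial
function has to be corrected at the contacts, in the spirit of a
Jastrow factor \cite{Ja55}. Let $h$ be the projection of $h_{0}$ on
the eigenvectors of $K$ with eigenvalue not larger than unity, and
take
\begin{equation}
\psi=(1-V)h .
\end{equation}
Completing the square in Eq.\ (\ref{var}) and using Eq.\
(\ref{sand}),
\begin{equation}
\label{low0}
\langle g,h_{0}\rangle-\langle g,(H+z)^{-1}g\rangle\leq
\langle\psi-h_{0},(K+z)(\psi-h_{0})\rangle
+M\langle\psi,T\psi\rangle+Mw\langle\psi,V\psi\rangle .
\end{equation}
By construction, $\|(K+z)h\|\leq 1$ and
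$\langle h-h_{0},(K+z)(h-h_{0})\rangle\leq 1$. For $f=h$, the right
hand side of Eq.\ (\ref{far}) is at most $4$, and Eq.\ (\ref{vsq})
gives $z\|Vh\|^{2}\leq 4z\langle h,Kh\rangle\leq 1$. From
$V=Q_{i-1}+Q_{i}+Q_{i+1}+V_{i}'$ and Eq.\ (\ref{contact}),
\begin{equation}
\langle Vh,KVh\rangle=\sum_{i}\|P_{i}Vh\|^{2}
\leq 18\langle h,Vh\rangle+8\leq Cz^{-1/2}.
\end{equation}
As $\psi-h_{0}=(h-h_{0})-Vh$, the first term on the right hand side
of Eq.\ (\ref{low0}) is at most $Cz^{-1/2}$. So is the second one,
because $T\leq K$ implies
\begin{equation}
\langle\psi,T\psi\rangle\leq 2\langle h,Th\rangle
+2\langle Vh,KVh\rangle\leq Cz^{-1/2}.
\end{equation}
In the third term the single contact cancels, since
$Q_{i}^{2}=Q_{i}$:
\begin{equation}
Q_{i}\psi=-Q_{i}Q_{i-1}h-Q_{i}Q_{i+1}h-Q_{i}V_{i}'h .
\end{equation}
Equations (\ref{far}) and (\ref{near}) then give
$\langle\psi,V\psi\rangle=\sum_{i}\|Q_{i}\psi\|^{2}\leq C$.
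Altogether,
\begin{equation}
\label{lower}
\langle g,h_{0}\rangle-\langle g,(H+z)^{-1}g\rangle
\leq C\left(z^{-1/2}+w\right).
\end{equation}
The difference of the resolvents is real and self-adjoint, so Eqs.\
(\ref{upper}) and (\ref{lower}) prove Eq.\ (\ref{main}).

It remains to translate the result to the time domain. With
$H_{z}=H+z$ and $K_{z}=K+z$,
\begin{equation}
\frac{1}{\zeta-H_{z}}-\frac{1}{\zeta-K_{z}}
=\frac{H_{z}}{\zeta-H_{z}}\left(K_{z}^{-1}-H_{z}^{-1}\right)
\frac{K_{z}}{\zeta-K_{z}} .
\end{equation}
On the rays $\arg\zeta=\pm\pi/4$, each of the outer factors has norm
at most $\sqrt{2}$. Multiplication by $e^{-\zeta/z}/2\pi i$ and
integration along the rays give
$\|e^{-H/z}-e^{-K/z}\|\leq C\delta(z)$. This covers the times
$1\leq\nu t\leq 1/z_{0}$.

For longer times, write $\nu t=n/z$, with $n$ an integer and
$z_{0}\leq z\leq 2z_{0}$. Then
\begin{equation}
e^{-\nu tH}-e^{-\nu tK}=\sum_{j=0}^{n-1}e^{-(n-1-j)H/z}
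\left(e^{-H/z}-e^{-K/z}\right)e^{-jK/z}.
\end{equation}
The middle factor vanishes on the common kernel of $H$ and $K$. On
its orthogonal complement, the last factor has norm at most
$e^{-j/16}$, by Eq.\ (\ref{z0}). Summing the geometric series, it is
concluded that
\begin{equation}
\label{semi}
\left\|e^{-\nu tH}-e^{-\nu tK}\right\|\leq C\,\delta(z_{t}),\qquad
z_{t}=\max\left(z_{0},\frac{1}{\nu t}\right),
\end{equation}
for all $\nu t\geq 1$. In particular, let $N\geq\gamma+1$ and
$t\geq x\tau$, with $x>0$ fixed. Since $\nu\tau\geq\rho^{-2}$, the
right hand side is then of order $(1+D/p)/\gamma$ for large
$\gamma$, uniformly in $N$ and $t$.

\section{Time dependent volume fluctuations}
\label{s5}

Let $Y(t)$ be the deviation of $L(t)$ from its steady average,
divided by its standard deviation. It will be studied in the steady
state, in the limit
\begin{equation}
\label{lim}
\gamma\rightarrow\infty,\qquad \frac{N}{\gamma}\rightarrow\infty,
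\qquad \frac{D}{p\gamma}\rightarrow 0,
\end{equation}
with no other relation among the parameters. The conditioning on
$N_{H}\geq 1$ can be ignored in this limit, since both $r^{N}$ and
$N\rho\,r^{N}$ vanish.

Consider first the reference model. It can be constructed by
assigning to each ordered pair of neighboring sites two independent
Poisson clocks, with rates $p/2$ and $q$. When the first clock rings,
a hole at the first site is moved to the second one, merging with any
hole there. When the second clock rings, the hole is copied instead.
Following the clocks backwards in time, $n_{j}(t)$ is the maximum of
the initial variables over a set of ancestors of $j$ \cite{Sc77}. The
ancestors of an interval form an interval, as long as there are any.
Each of its ends steps outwards at rate $p/2+q$ and inwards at rate
$p/2$, until it reaches the boundary of the lattice.

If $\xi$ is the outward displacement of one end, the average of
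$e^{\xi/\gamma}$ grows at a rate not larger than
\begin{equation}
\left(\frac{p}{2}+q\right)\left(e^{1/\gamma}-1\right)
+\frac{p}{2}\left(e^{-1/\gamma}-1\right)\leq\frac{C}{\tau}.
\end{equation}
Divide the lattice into ${\cal N}$ blocks of $\lceil\gamma\rceil$
sites, the last one possibly shorter. By the maximal inequality for
positive supermartingales, the probability that the ancestors of a
block ever go beyond the $k$ blocks on either side of it, during a
time $t$, is at most $2e^{Ct/\tau-k}$.

Let $Z_{B}(t)$ be the number of holes in block $B$. It is binomial
with average at most unity, so its fourth moment is bounded. Let
$Z_{B}^{(k)}(t)$ vanish if the above event occurs, and equal
$Z_{B}(t)$ otherwise. These truncated variables involve different
clocks and initial values for blocks more than $2k+1$ apart, and are
then independent. For bounded $t/\tau$, the Schwarz inequality shows
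that the mean square of $Z_{B}^{(l+1)}-Z_{B}^{(l)}$ is
$O(e^{-l/2})$. Hence the standard deviation of
$\sum_{B}(Z_{B}-Z_{B}^{(k)})$ is at most
\begin{equation}
\label{trunc}
C'\sqrt{\cal N}\,\sum_{l\geq k}\sqrt{l+1}\,e^{-l/4},
\end{equation}
where $C'$ depends only on the bound on $t/\tau$. The variance of $L$
is $N\rho r\sim{\cal N}$. Therefore, the effect of the truncation on
$Y$ is small for large $k$, uniformly in $N$ and $\gamma$. The same
estimate holds on the infinite lattice.

For fixed $k$, the central limit theorem for finitely dependent
arrays \cite{Be73} can be used. It states that a sum of ${\cal N}$
centered variables with a fixed range of dependence and bounded
fourth moments, divided by $\sqrt{\cal N}$, is asymptotically
Gaussian whenever its variance converges. This applies, along
subsequences, to any linear combination of the truncated volumes at
several times. In addition, only $O(k)$ blocks are affected by the
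boundaries, so the covariances per block differ from those on the
infinite lattice by $O(k^{2}/{\cal N})$. Letting $k\rightarrow\infty$
afterwards, and using Eqs.\ (\ref{trunc}) and (\ref{F}), it follows
that $\Phi_{L}^{(0)}(x\tau)\rightarrow F(x)$ and that
\begin{equation}
\label{gauss}
\left\langle\exp\Big[i\sum_{j=1}^{J}k_{j}Y(x_{j}\tau)\Big]
\right\rangle^{(s)}\rightarrow
\exp\Big[-\frac{1}{2}\sum_{j,l=1}^{J}k_{j}k_{l}F(|x_{j}-x_{l}|)\Big],
\end{equation}
for any real $k_{j}$ and $x_{1}<\cdots<x_{J}$. The superscript
denotes the steady average.

Consider now an arbitrary model of the class. With $t_{j}=x_{j}\tau$,
the left hand side of Eq.\ (\ref{gauss}) is
\begin{equation}
\left\langle f_{+},\,e^{ik_{1}Y}e^{-\nu(t_{2}-t_{1})H}e^{ik_{2}Y}
\cdots e^{-\nu(t_{J}-t_{J-1})H}e^{ik_{J}Y}f_{+}\right\rangle ,
\end{equation}
where $f_{+}$ is the indicator of $N_{H}\geq 1$, normalized to unity.
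Every factor has norm at most one. By Eq.\ (\ref{semi}), replacing
$H$ by $K$ in one factor after another changes the result by
$O[(1+D/p)/\gamma]$. Thus Eq.\ (\ref{gauss}) holds for all the
models. In the limit (\ref{lim}), the joint distributions of the
volume at different times are those of the stationary Gaussian
process with covariance $F$.

\section{Linear response. Relaxation times}
\label{s6}

The response function is $\Phi_{L}(t)=\langle g,e^{-\nu tH}g\rangle$,
with the unit vector $g=Yf_{+}$. Equation (\ref{semi}) gives
\begin{equation}
\label{resp}
\left|\Phi_{L}(t)-\Phi_{L}^{(0)}(t)\right|\leq C\,\delta(z_{t})
\end{equation}
for $\nu t\geq 1$, where $\Phi_{L}^{(0)}$ is given by Eq.\
(\ref{finite}). This includes systems with $N$ of the order of
$\gamma$, which contain only a few holes and are not Gaussian. In the
limit (\ref{lim}),
\begin{equation}
\label{univ}
\sup_{t\geq 0}\left|\Phi_{L}(t)-F(t/\tau)\right|\rightarrow 0 .
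\end{equation}
Convergence at each $t/\tau>0$ follows from Eq.\ (\ref{resp}) and
the previous section. It is uniform because $\Phi_{L}$ is positive
and decreasing from unity, while $F$ decreases continuously from
unity to zero.

Given the first two conditions in Eq.\ (\ref{lim}), the third one is
also necessary for Eq.\ (\ref{univ}). It is equivalent to
$\gamma w\rightarrow\infty$. Only creations and annihilations change
the volume, so Eq.\ (\ref{dir}) gives
$|\Phi_{L}'(0)|\leq 2Mq[1+o(1)]$. Since $\Phi_{L}$ is convex and
$2q\tau=w\Lambda$,
\begin{equation}
1-\Phi_{L}(x\tau)\leq 4M\gamma w\,x\,[1+o(1)] .
\end{equation}
If $\gamma w$ remains bounded along a sequence, this is incompatible
with the first of the limiting behaviors
\begin{equation}
\label{asym}
F(x)=1-4\sqrt{\frac{x}{\pi}}+2x+O(x^{3/2})\quad(x\rightarrow 0),
\qquad
F(x)\sim\frac{e^{-x}}{\sqrt{\pi}\,x^{3/2}}\quad(x\rightarrow\infty).
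\end{equation}

These expressions also clarify the meaning of the KWW fit. The slope
in the plots of ref.\ \cite{BP07} is
$\beta=d\ln(-\ln\Phi_{L})/d\ln t$. When convex functions converge to
a differentiable limit, so do their derivatives. Hence, for all the
models, the slope at $t=x\tau$ tends to
\begin{equation}
\beta(x)=\frac{xF'(x)}{F(x)\ln F(x)} .
\end{equation}
This function is not constant. It behaves as
$1/2+(4-\pi)\sqrt{x}/(4\sqrt{\pi})$ for small $x$, and tends to unity
for large $x$. A KWW function with $\beta=1/2$ and characteristic
time $\pi\tau/16$ reproduces the initial square root decay of $F$,
but not the next term. The variation of the slope is slow, from about
$0.50$ at $F=0.95$ to about $0.59$ at $F=0.12$. That is the window
fitted in ref.\ \cite{BP07} for $\gamma=50$, where
$\beta\simeq 0.534$ was reported. The fit is thus a good
approximation, but the slope over that window does not tend to $1/2$
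as $\gamma$ increases. On the other hand, the law
$\tau\propto\gamma^{2}=e^{2/X}$ proposed there is asymptotically
exact at fixed $\nu$, with the prefactor in Eq.\ (\ref{tau}).

Because Eq.\ (\ref{main}) holds in norm, it also determines the slow
part of the spectrum. Let $\lambda_{j}$ and $\lambda_{j}^{(0)}$ be
the nonzero eigenvalues of $H$ and $K$, in increasing order and
counted with multiplicity. By the minimax principle,
$(\lambda_{j}+z)^{-1}$ and $(\lambda_{j}^{(0)}+z)^{-1}$ differ by at
most $C\delta(z)/z$. Take $z=\max(z_{0},\lambda_{j}^{(0)})$, which
does not exceed $8\lambda_{j}^{(0)}$. Then
\begin{equation}
\label{eig}
\left|\frac{\lambda_{j}}{\lambda_{j}^{(0)}}-1\right|
\leq C\,\delta(\lambda_{j}^{(0)}),
\end{equation}
whenever $\delta(\lambda_{j}^{(0)})$ is below a positive constant
depending only on $M$ and $R$. The $\lambda_{j}^{(0)}$ are the sums
of distinct $\epsilon_{k}$ in Eq.\ (\ref{spec}). For instance, for
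$N\geq\gamma+1$ and bounded $D/p$, the smallest relaxation rate is
\begin{equation}
\label{gapN}
\nu\lambda_{1}=(2D+q)\left(\frac{\rho^{2}}{8}
+\frac{\pi^{2}}{2N^{2}}\right)[1+O(\rho)] .
\end{equation}
Since $\Phi_{L}(t)\leq e^{-\nu\lambda_{1}t}$, a stretched exponential
tail is excluded, however large the system is.

The order of the error cannot be improved within the class. To see
this, take $\theta\equiv 1$ and a fixed $w<1$, so that $H=K-(1-w)V$.
Let $\Omega$ be the unit vector proportional to
$u^{\otimes N}-v^{\otimes N}$, which is annihilated by all the
$d_{i}$. For every bond,
\begin{equation}
\|\Pi_{i}\Omega\|^{2}=2c^{2}s^{2}\,
\frac{1+r^{(N-2)/2}}{1-r^{N/2}}\geq\frac{\rho}{2}.
\end{equation}
The unit vector $f=\eta_{1}^{\dagger}\Omega$ is orthogonal to the
kernel and satisfies $d_{i}f=O_{i1}\sqrt{\epsilon_{1}}\,\Omega$. By
Eq.\ (\ref{q1}), $\langle f,Vf\rangle\geq\rho\epsilon_{1}/2$, and
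therefore $\lambda_{1}\leq\epsilon_{1}[1-(1-w)\rho/2]$.

Finally, consider the infinite lattice. For bounded rates of finite
range, the evolution of a local function on lattices growing in both
directions converges uniformly to its evolution on the infinite one
\cite{Li85}. Local functions are dense, so Eqs.\ (\ref{main}) and
(\ref{semi}) remain valid, with $z_{0}=\rho^{2}$. Let $\Delta$ and
$\Delta^{(0)}$ be the gaps of $H$ and $K$, i.e., the lower ends of
their spectra on the functions of zero average. Equation (\ref{inf})
shows that $\Delta^{(0)}\leq 2\epsilon_{0}$.

The opposite inequality is obtained from the finite lattice. There,
all the states with two or more $\eta$ fermions have
$K\geq 2\epsilon_{0}$. The remaining ones form a space of dimension
$2N$, characterized by $d_{i}d_{l}f=0$ for all $i$ and $l$. The $2N$
linearly independent products
\begin{equation}
u^{\otimes j}\otimes v^{\otimes(N-j)},\qquad
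v^{\otimes j}\otimes u^{\otimes(N-j)},\qquad 1\leq j\leq N,
\end{equation}
are annihilated by every $d_{i}$ with $i\neq j$, so they span that
space. They depend only on the positions of the first and the last
hole. Let $f$ be a fixed local function of zero average. Its
conditional average, given those positions, vanishes whenever there
are holes on both sides of its support. The probability of this tends
to unity as both boundaries recede, so the projection of $f$ on the
above space tends to zero. Hence
$\langle f,e^{-tK}f\rangle\leq e^{-2\epsilon_{0}t}\|f\|^{2}$ on the
infinite lattice, and $\Delta^{(0)}=2\epsilon_{0}$. The smaller rate
in Eq.\ (\ref{gapN}) is thus associated with the boundaries.

On the functions of zero average, the two resolvents have norms
$(\Delta+z)^{-1}$ and $(\Delta^{(0)}+z)^{-1}$. Equation (\ref{main})
with $z=\rho^{2}$ then gives the smallest relaxation rate of the
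infinite system,
\begin{equation}
\label{gap}
\nu\Delta=\frac{1}{\tau}
\left[1+O\left(\frac{1+D/p}{\gamma}\right)\right],
\end{equation}
for small $(1+D/p)/\gamma$. For both versions of the FA model it is
$D=0$ and $\nu=q=\rho$, so their spectral gap is
\begin{equation}
\label{fa}
\nu\Delta=\frac{\rho^{3}}{4}\,[1+O(\rho)] .
\end{equation}

\section{Conclusion}
\label{s7}

The slow dynamics of a class of compaction models has been reduced,
with a controlled error, to that of its solvable member. For weak
tapping, the microscopic rates survive only through the time unit
$(2D+q)^{-1}$. The joint distribution of the volume at several times,
the response function, and the long relaxation times are given by
Eqs.\ (\ref{gauss}), (\ref{univ}), (\ref{eig}), and (\ref{gap}). In a
large system, the response takes the universal form $F$ if and only
if $D\ll p\gamma$.

With respect to ref.\ \cite{BP07}, the Gaussian law has been extended
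to the time evolution, and the KWW fit has been replaced by the
actual limiting function. Neither result needs the equality of the
diffusion and annihilation rates, on which the exact solutions rest.
The analogy with structural glasses suggested in that work also
acquires a precise meaning. A standard glass model, that of
Fredrickson and Andersen, has asymptotically the same evolution
operator as the compaction model, and this fixes the prefactor of its
relaxation time, Eq.\ (\ref{fa}).

Some limitations should be mentioned. The analysis is
one-dimensional, and the constant $C$ has not been optimized. The
crossover to reaction limited behavior, where $D$ is of the order of
$p\gamma$, has not been described. Lastly, Eq.\ (\ref{semi}) applies
to any initial distribution, but the error gets multiplied by the
norm of its density with respect to $\mu$. For a change of $\gamma$
by a finite factor, that norm is bounded if $N$ is of the order of
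$\gamma$, while it grows exponentially with $N/\gamma$. The
universality of the nonlinear response of a large system therefore
requires a further argument, which is not provided here.

\end{document}
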